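\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{scsl}{}{}{\slshape}{}{\scshape}{.}{ }{}
\newtheoremstyle{scrm}{}{}{\normalfont}{}{\scshape}{.}{ }{}
\theoremstyle{scsl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{scrm}
\newtheorem{definition}{Definition}[section]
\renewcommand{\proofname}{\normalfont\scshape Proof}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cL}{\mathcal L}
\newcommand{\D}{\bar d}
\newcommand{\p}{\partial}
\newcommand{\der}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Supermanifold Forms and Rank One Lines.\\
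A Short Proof of Voronov's Theorems.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of Voronov's theorem on the differential
of mixed forms on a supermanifold: it is independent of coordinates, takes
forms to forms, has square zero and commutes with the stabilization
isomorphisms. The stabilization theorem is proved too. We read the
``fundamental equations'' as saying that a function of a supermatrix is affine
along lines of rank one. A single identity shows that this property survives
stabilization. The symbol of the differential is then obtained by freezing one
column of the stabilized form, and inherits the properties of a form from it.
\end{abstract}

\section*{Introduction}

The $r|s$-forms of Voronov and Zorich~\cite{vz,git} are Lagrangians that can be
integrated over $r|s$-dimensional surfaces in a supermanifold. In~\cite{dual}
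Voronov continued their complex to negative $r$ by means of ``mixed forms''.
His construction rests on the stabilization theorem and the theorem on the
differential (Theorems~3.1 and~3.2, both there and here). The first is deduced
from a four-part elimination lemma, whose proof is omitted and is reported to
involve long calculations. The second takes four more lemmas: one for each of
the three covariance properties of $\D\cL$, and a six-term calculation, also
not written out, for the fundamental equations and $\D^{\,2}=0$. The
sequel~\cite{cartan} quotes these results, and we know of no other proof.

In this paper we prove both theorems in full, for all degrees and both kinds of
forms. The proof has three ingredients. The fundamental equations mean that a
function is affine along lines of rank one. Taking a Schur complement maps such
a line to another one, with a fractional linear change of parameter whose
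denominator is cancelled by the Berezinian. Finally, the symbol of $\D$ is a
special value of the stabilized form. Thus the identity~\eqref{key} replaces
the calculations behind the elimination lemma, and the identity~\eqref{frozen}
replaces all the separate checks that $\D\cL$ is a form.

Several of the ideas have a history. Functions affine along rank one lines are
classical in the theory of null Lagrangians, see Ball~\cite{ball} and Ball,
Currie and Olver~\cite{bco}. The computation in~\eqref{key} is that of Sherman
and Morrison~\cite{sm}; it is a relative of the fact, known in elasticity, that
the Shield transform $\Phi(X)\mapsto\det X\cdot\Phi(X^{-1})$ preserves rank one
convexity. The formulas for the isomorphisms come from~\cite{dual}, and so do,
in substance, the short arguments for their injectivity, for coordinate
independence and for the sign in step~4 of the last proof. The symbol of $\D$
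is the operator $e(\alpha)$ of~\cite{cartan}. Its anticommutativity and
formula~\eqref{even} appear in the proof of Theorem~1.4 of that paper, the
formula as a consequence of the stabilization theorem. That $e(\alpha)$
preserves forms is derived in~\cite[\S 2.1]{cartan} from the theorem on $\D$,
with the comment that an algebraic proof is not easy. We argue in the opposite
direction, and use no result of~\cite{dual} or~\cite{cartan}.

In \S 1 we recall the definitions. In \S 2 we prove two lemmas on functions of
a matrix. The theorems are stated and proved in \S 3.

\section{Forms and mixed forms.}

All matrices are even: the entry $X_I{}^K$ has parity $\tilde I+\tilde K$. In
particular, an \emph{even column} $u$ and an \emph{even row} $\xi$ have entries
$u_I$ and $\xi^K$ of parities $\tilde I$ and $\tilde K$. Even and odd rows are
ordered separately, and so are columns. Matrices and functions may involve
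auxiliary odd constants. Derivatives act from the left. Functions are smooth,
so an identity valid on a dense open set is valid everywhere. By $X^\circ$ we
denote the real matrix obtained from the odd-odd block of $X$ by discarding
nilpotents. Note that $(XY)^\circ=X^\circ Y^\circ$.

Put $\Ber_{1,0}g=\Ber g\cdot\sign\det g_{00}$ and
$\Ber_{0,1}g=\Ber g\cdot\sign\det g_{11}$, where $g_{00}$ and $g_{11}$ are the
even-even and odd-odd blocks. We write $\Ber'$ for $\Ber$ when dealing with
forms of the \emph{first kind}, and for $\Ber_{0,1}$ with forms of the
\emph{second kind}. In both cases $\Ber'$ is multiplicative, splits over the
diagonal blocks of a block triangular matrix, and equals $c$ on a matrix $c$ of
order $1|0$. The two triangular factorizations of $\smat{1&-a\\b&1}$ give
\begin{equation}\label{syl}
 \Ber'(1+ab)=\Ber'(1+ba).
\end{equation}

The \emph{fundamental equations} for a function $\Phi(X)$ of a matrix are
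\begin{equation}\label{fund}
 \frac{\p^2\Phi}{\p X_I{}^K\,\p X_J{}^N}
 +(-1)^{\tilde I\tilde J+(\tilde I+\tilde J)\tilde N}
 \frac{\p^2\Phi}{\p X_J{}^K\,\p X_I{}^N}=0 .
\end{equation}
Let $M=M^{n|m}$ be a supermanifold with local coordinates $x^A$, and put
$\p_A=\p/\p x^A$.

\begin{definition}
A \emph{form} of degree $r|s$ is a function $L(x,\dot x)$ of a point and of
$r|s$ tangent vectors, the rows of $\dot x=(\dot x_F{}^A)$. It is defined for
$\rank\dot x^\circ=s$, obeys $L(x,\gamma\dot x)=\Ber'\gamma\cdot L(x,\dot x)$
for $\gamma\in\GL(r|s)$, and satisfies~\eqref{fund} in $\dot x$. Its
\emph{differential} depends on one more even row $\xi=\dot x_{r+1}$:
\begin{equation}\label{dpath}
 \D L=(-1)^r\xi^A\left(\p_AL-(-1)^{\tilde A\tilde F}\dot x_F{}^B\,
 \p_B\der{L}{\dot x_F{}^A}\right).
\end{equation}
\end{definition}

Now consider matrices $X=\smat{p\\w}$ with $p|q$ columns, made of $n|m$ rows
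$p_A$ and $r|s$ rows $w_F$. (As in~\cite{dual}, the letter $p$ denotes both a
number and a matrix.) The row index $I$ runs over all $A$ and all $F$. Let
\[
 W=\{X:\ \rank X^\circ=q,\ \ \rank w^\circ=s\}
\]
be the domain where the odd columns of $X$ and the odd rows of $w$ are
independent. Let $H$ be the group of matrices $h=\smat{1&a\\0&\gamma}$ with
$\gamma\in\GL(r|s)$, so that $hX=\smat{p+aw\\ \gamma w}$.

\begin{definition}
A \emph{mixed Lagrangian} of \emph{codegree} $p|q$ and \emph{additional degree}
$r|s$ is given in each chart by a function $\cL(x,X)$, $X\in W$, with the
transformation law
\begin{equation}\label{law}
 \cL(x,Tp',w)=\Ber_{1,0}T\cdot\cL'(x',p',w),\qquad T=\p x'/\p x .
\end{equation}
It is a \emph{mixed form} if it satisfies~\eqref{fund} in $X$ and
\begin{equation}\label{cov}
 \cL(x,hXg)=\Ber'h\cdot\cL(x,X)\cdot\Ber'g
 \qquad\text{for } h\in H,\ g\in\GL(p|q).
\end{equation}
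\end{definition}

Condition~\eqref{cov} combines the left covariance, admissibility and right
covariance of~\cite{dual}, and~\eqref{fund} combines the three systems of
equations imposed there. In both conditions $x$ is only a parameter, and we
usually drop it.

\section{Rank one lines and bordering.}

A \emph{rank one line} is a line $X+\lambda u\xi$, where $u$ is an even column,
$\xi$ an even row and $\lambda$ an even parameter. Introduce the operators
\[
 \p_\xi^I=\xi^K\der{}{X_I{}^K}.
\]
They have parity $\tilde I$ and commute in the graded sense. The derivative
along the line is $u_I\p^I_\xi$.

\begin{lemma}\label{line}
The fundamental equations are equivalent to the identities
\begin{equation}\label{skew}
 \p^I_\xi\p^J_\eta\Phi+(-1)^{\tilde I\tilde J}\p^J_\xi\p^I_\eta\Phi=0
\end{equation}
for all even rows $\xi,\eta$. They are also equivalent to the vanishing of the
second derivative of $\Phi$ along every rank one line.
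\end{lemma}

\begin{proof}
The left side of~\eqref{skew} is that of~\eqref{fund} contracted with
$(-1)^{(\tilde I+\tilde K)\tilde N}\xi^K\eta^N$, which gives the first claim.
It equals $(\p^I_\xi\p^J_\eta+\p^I_\eta\p^J_\xi)\Phi$, the polarization of
$\p^I_\xi\p^J_\xi\Phi$. The last expression is graded symmetric in $I,J$, so it
vanishes for all $I,J$ iff $(u_I\p^I_\xi)^2\Phi=0$ for all $u$.
\end{proof}

Hence the equations~\eqref{fund} are preserved when we freeze some rows or
columns of the argument, or multiply it on either side by a constant matrix.

Call a domain of matrices a \emph{cylinder} if it is defined by an open
condition on $X^\circ$ alone. The domains of \S 1 are cylinders. Since
$(u\xi)^\circ=0$, a cylinder contains every rank one line that meets it.
Therefore a solution of~\eqref{fund} on a cylinder satisfies
\begin{equation}\label{aff}
 \Phi(X+\lambda u\xi)=\Phi(X)+\lambda\,u_I\p^I_\xi\Phi(X)
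 \qquad\text{for all }\lambda.
\end{equation}

Let us add $k|l$ rows and $k|l$ columns to $X$. Where the \emph{corner} $c$ of
the enlarged matrix is invertible, define the \emph{bordering} of $\Phi$ by
\begin{equation}\label{hat}
 \widehat\Phi(Z)=\Ber'c\cdot\Phi(S),\qquad
 Z=\mat{X&a\\b&c},\quad S=X-ac^{-1}b .
\end{equation}
The Schur complement $S$ comes from the factorization
\begin{equation}\label{gauss}
 Z=h_Z\mat{S&0\\0&1}g_Z,\qquad
 h_Z=\mat{1&a\\0&c},\quad g_Z=\mat{1&0\\c^{-1}b&1}.
\end{equation}
The matrix $S^\circ=X^\circ-a^\circ(c^\circ)^{-1}b^\circ$ makes sense as soon
as $c^\circ$ is invertible. For a cylinder $V$, let $\widehat V$ be the
cylinder where $c^\circ$ is invertible and $S^\circ$ satisfies the condition
defining $V$.

\begin{lemma}\label{border}
If $\Phi$ solves the fundamental equations on a cylinder $V$, then
$\widehat\Phi$ extends to a smooth solution on $\widehat V$.
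\end{lemma}

\begin{proof}
First we check the equations at a point $Z$ with invertible corner. The
substitution $Y\mapsto h_ZYg_Z$ preserves Schur complements and rank one lines,
and multiplies $\widehat\Phi$ by the constant $\Ber'c$. So we may assume
$Z=\smat{S&0\\0&1}$. Take the line in the direction $\smat{u\\v}(\xi\ \,\eta)$
and put $\delta=1+\lambda\,\eta v$, with $\lambda$ small. We have
$\Ber'(1+\lambda v\eta)=\delta$ by~\eqref{syl}, and
$(1+\lambda v\eta)^{-1}v=v/\delta$. The Schur complement along the line is
therefore $S+(\lambda-\lambda^2\eta v/\delta)\,u\xi=S+(\lambda/\delta)\,u\xi$.
By~\eqref{aff},
\begin{equation}\label{key}
 \widehat\Phi\mat{S+\lambda u\xi&\lambda u\eta\\ \lambda v\xi&1+\lambda v\eta}
 =\delta\,\Phi\Bigl(S+\frac{\lambda}{\delta}\,u\xi\Bigr)
 =\delta\,\Phi(S)+\lambda\,u_I\p^I_\xi\Phi(S).
\end{equation}
This is affine in $\lambda$, as Lemma~\ref{line} requires.

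It remains to extend $\widehat\Phi$ smoothly; the equations then persist by
density. If $k=0$, the corner is invertible on all of $\widehat V$. If
$k|l=1|0$, then $a$ is an even column and $b$ an even row, and~\eqref{aff}
gives
\begin{equation}\label{even}
 \widehat\Phi\mat{X&a\\b&c}=c\,\Phi(X)-a_I\p^I_b\Phi(X),
\end{equation}
which is smooth for all $c$. In general, border $k$ times by $1|0$ and then
once by $0|l$. The result is smooth on $\widehat V$. It agrees
with~\eqref{hat} on the dense set where the successive pivots are invertible,
because eliminating $c$ in stages gives the same $S$, and $\Ber'c$ is the
product of the values of $\Ber'$ on the pivots.
\end{proof}

\section{Stabilization and the differential.}

\begin{theorem}[Voronov]\label{iso}
{\upshape(a)} Let $k,l\ge0$. The formula $\cL^*(X)=\cL\smat{X&0\\0&1}$ defines
an isomorphism from mixed forms of codegree $p+k\,|\,q+l$ and additional degree
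$r+k\,|\,s+l$ onto mixed forms of codegree $p|q$ and additional degree $r|s$.
Its inverse is the bordering, extended by continuity.

{\upshape(b)} The formula $L(\dot x)=\cL\smat{1\\ \dot x}$ defines an
isomorphism from mixed forms of codegree $n|m$ and additional degree $r|s$ onto
forms of degree $r|s$ twisted by $\sign\det TM_0$ (first kind) or
$\sign\Ber TM$ (second kind).
\end{theorem}

\begin{proof}
Both parts use the following way of extending a function. Let $U\subset W$ be a
dense open set into which every point of $W$ can be moved by some
transformation $X\mapsto hXg$. Let $\Psi$ solve~\eqref{fund} on $U$ and, for
each $h$ and $g$, satisfy~\eqref{cov} on a dense open set. For real $h,g$ the
functions $\Psi(hXg)/(\Ber'h\,\Ber'g)$ agree with $\Psi$ on dense open sets,
and their domains cover $W$. So they glue to an extension of $\Psi$ to $W$,
which satisfies~\eqref{fund} and~\eqref{cov} by density.

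(a) Denote by $W^+$ and $H^+$ the domain and the group for the enlarged
matrices. Elimination of $c^\circ$ lowers both ranks in the definition of $W^+$
by $l$, so $\widehat W$ is the part of $W^+$ where $c^\circ$ is invertible. The
function $\cL^*$ inherits~\eqref{fund} and~\eqref{cov} from $\cL$. Since
$h_Z\in H^+$, formula~\eqref{gauss} shows that $\cL=\widehat{\cL^*}$ wherever
$c$ is invertible. Hence the map is injective.

Conversely, let $\Phi$ be a mixed form on $W$. By Lemma~\ref{border},
$\widehat\Phi$ solves~\eqref{fund} on $\widehat W$. Suppose that $h\in H^+$ and
that $Z$ and $Z'=hZ$ have invertible corners $c$ and $c'$. The element
$h_{Z'}^{-1}h\,h_Z$ of $H^+$ takes $\smat{S&0\\ *&1}$ to $\smat{S'&0\\ *&1}$.
Therefore it has the shape $\smat{h_1&0\\ *&1}$, where $h_1\in H$ and
\[
 S'=h_1S,\qquad \Ber'c'\cdot\Ber'h_1=\Ber'h\cdot\Ber'c .
\]
This gives $\widehat\Phi(hZ)=\Ber'h\cdot\widehat\Phi(Z)$. Exchanging rows and
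columns in this argument, with $Z=\smat{S&*\\0&1}\smat{1&0\\b&c}$, we get
$\widehat\Phi(Zg)=\widehat\Phi(Z)\cdot\Ber'g$. For any $Z\in W^+$ the last $l$
rows of $Z^\circ$ are independent, so a permutation of odd columns moves $Z$
into $\widehat W$. Thus $\widehat\Phi$ extends to $W^+$, and
$(\widehat\Phi)^*=\Phi$. The formulas for both maps commute with the
substitution $p=Tp'$, so they respect~\eqref{law}.

(b) The function $L$ inherits covariance and~\eqref{fund} from $\cL$. For
invertible $p$, condition~\eqref{cov} gives
\begin{equation}\label{tau}
 \cL\mat{p\\w}=\Ber'p\cdot L(wp^{-1})=\widehat L\mat{0&w\\-1&p}.
\end{equation}
Hence the map is injective.

Conversely, given $L$, define $\cL$ by~\eqref{tau}. By Lemma~\ref{border} it
solves~\eqref{fund} on the part $U$ of $W$ where $p^\circ$ is invertible.
Covariance under $g$ is evident, so covariance under $h$ need only be checked
at $p=1$. There, by~\eqref{syl} and the equality
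$w(1+aw)^{-1}=(1+wa)^{-1}w$,
\[
 \cL\mat{1+aw\\ \gamma w}=\Ber'(1+aw)\cdot L\bigl(\gamma(1+wa)^{-1}w\bigr)
 =\Ber'\gamma\cdot L(w).
\]
At any point of $W$ the map $w^\circ$ is injective on $\ker p^\circ$. Choose a
complement $C$ to the image of $p^\circ$, and a map $a^\circ$ with values in
$C$ that takes $w^\circ(\ker p^\circ)$ isomorphically onto $C$. Then
$p^\circ+a^\circ w^\circ$ is invertible. So every point can be moved into $U$,
and $\cL$ extends to $W$.

Finally, by~\eqref{tau} the law~\eqref{law} is equivalent to
\[
 L'(x',\dot xT)=\frac{\Ber'T}{\Ber_{1,0}T}\,L(x,\dot x).
\]
The factor is $\sign\det T_{00}$ for the first kind and $\sign\Ber T$ for the
second. These are the stated twists.
\end{proof}

We turn to the differential. Let $y^I=(x^A,t^F)$ be coordinates on
$M\times\mathbb R^{r|s}$. Regard $X$ as the matrix $\p f^K/\p y^I$ of a
\emph{copath} $f$, that is, of a local array of $p|q$ functions. The total
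derivatives are
\[
 D_I=\der{}{y^I}+f_{IJ}^N\der{}{X_J{}^N},\qquad
 f_{IJ}^N=\frac{\p^2f^N}{\p y^I\,\p y^J}.
\]

\begin{definition}
The \emph{differential} of a mixed Lagrangian $\cL$ of additional degree $r|s$
is
\begin{equation}\label{dif}
 \D\cL=(-1)^r\xi^K(-1)^{\tilde I\tilde K}D_I\der{\cL}{X_I{}^K}
 =(-1)^rD_I\,\p^I_\xi\cL .
\end{equation}
Here $\xi=w_{r+1}$ is a new even row, which $D_I$ treats as a constant.
\end{definition}

\begin{theorem}[Voronov]\label{main}
For every mixed Lagrangian $\cL$, the differential $\D\cL$ is independent of
the coordinates on $M$. If $\cL$ is a mixed form, then $\D\cL$ is a mixed form
and $\D\D\cL=0$. Both isomorphisms of Theorem~\ref{iso} commute with $\D$.
\end{theorem}

\begin{proof}
1. \emph{Coordinates.} Let $\varphi(y)$ be an even function with small compact
support. Integration by parts gives
\[
 \int D_{1,0}y\ \frac{d}{d\lambda}\Big|_{\lambda=0}
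 \cL\Bigl(x,\der{(f+\lambda\varphi\xi)}{y}\Bigr)
 =(-1)^{r+1}\int D_{1,0}y\ \varphi\,\D\cL ,
\]
where $D_{1,0}y$ is the Berezin volume element, which transforms by
$\Ber_{1,0}$. By~\eqref{law} the left side is independent of the coordinates on
$M$. Since $f$ and $\varphi$ are arbitrary, $\D\cL$ transforms with the same
factor as $\cL$.

2. \emph{The differential of a form is a form.} From now on $\cL$ is a mixed
form. By~\eqref{skew},
\begin{equation}\label{zero}
 \beta_{IJ}\,\p^J_\eta\p^I_\xi\cL=0\qquad\text{whenever }
 \beta_{IJ}=(-1)^{\tilde I\tilde J}\beta_{JI}.
\end{equation}
The part of~\eqref{dif} containing $f^N_{IJ}$ is linear in these variables, so
it can be tested on $f^N_{IJ}=\beta_{IJ}\eta^N$. By~\eqref{zero} it vanishes.
As $\cL$ does not contain $t$, we are left with
\begin{equation}\label{short}
 \D\cL=(-1)^r\p_A\,\p^A_\xi\cL .
\end{equation}

Let $\widehat\cL$ be the bordering of $\cL$ by $1|0$. It is a mixed form by
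Theorem~\ref{iso}(a). For an even column $\alpha=(\alpha_A)$,
formula~\eqref{even} says that
\begin{equation}\label{frozen}
 \alpha_A\p^A_\xi\cL\mat{p\\w}=-\widehat\cL\mat{p&\alpha\\w&0\\ \xi&0}.
\end{equation}
The last column is fixed by all of $H^+$, and also by the right action of the
matrices $\smat{g&0\\0&1}$. So the right side satisfies~\eqref{cov}
and~\eqref{fund} as a function of the other columns. These conditions are
linear and involve neither $\alpha$ nor $x$. They therefore hold for each
coefficient $\p^A_\xi\cL$ and for its derivatives in $x$. By~\eqref{short} and
step~1, $\D\cL$ is a mixed form.

3. \emph{The square.} We may now apply~\eqref{short} twice. With
$\eta=w_{r+2}$,
\[
 \D\D\cL=-\p_A\p_B\,\p^B_\eta\p^A_\xi\cL=0,
\]
exactly as in~\eqref{zero}, because $\p_A\p_B$ is graded symmetric.

4. \emph{The isomorphism} (a). Let $\cL$ have additional degree
$r+k\,|\,s+l$. To evaluate $(\D\cL)^*$, move the row $(\xi\ \,0)$ past the $k$
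frozen even rows into the last place. By step~2 this produces the sign
$(-1)^k$. Hence
\[
 (\D\cL)^*=(-1)^k(-1)^{r+k}\p_A\p^A_\xi\cL^*=\D(\cL^*).
\]

5. \emph{The isomorphism} (b). Put $p=1+\lambda\alpha\xi$ and $w=\dot x$
in~\eqref{tau}, and differentiate at $\lambda=0$. Since
$\Ber'p=1+\lambda\,\xi\alpha$ and
$wp^{-1}=\dot x-\lambda(\dot x\alpha)\xi+O(\lambda^2)$, we get
\[
 \alpha_A\p^A_\xi\cL\mat{1\\ \dot x}
 =\xi^A\left(\alpha_AL-(-1)^{\tilde A\tilde F}\dot x_F{}^B\alpha_B
 \der{L}{\dot x_F{}^A}\right).
\]
This identity is linear in $\alpha$, and $x$ enters it only through $\cL$ and
$L$. So $\alpha_A$ may be replaced by the operator $\p_A$, which has the same
parity. After multiplication by $(-1)^r$, the left side becomes~\eqref{short}
at $p=1$ and the right side becomes~\eqref{dpath}.
\end{proof}

These two theorems give the stable complexes of~\cite{dual}. The isomorphisms
(a) identify all spaces of mixed forms with the same degree
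$n+r-p\,|\,m+s-q$, whose even part may be any integer, and $\D$ turns the
identified spaces into a complex for each odd degree from $0$ to $m$. In
non-negative even degrees the isomorphism (b) identifies this complex, up to
the twist, with that of Voronov and Zorich. No property of the
operator~\eqref{dpath} was assumed, so the argument also shows that it is well
defined on forms and has square zero.

\end{document}
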